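# A Short Proof of Greenblatt's Newton Polyhedron Estimates for Sublevel Sets and Oscillatory Integrals

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S$ be real-analytic near the origin of $\mathbb R^n$, not identically zero, with $S(0)=0$. Let $\phi$ be smooth, real-valued, and supported in a sufficiently small neighborhood of the origin. Our subject is the size of

$$I_{|S|,\phi}(\epsilon)=\int_{\{|S|<\epsilon\}}\phi(x)\,dx,\qquad J_{S,\phi}(\lambda)=\int_{\mathbb R^n}e^{i\lambda S(x)}\phi(x)\,dx \tag{1.1}$$

for small $\epsilon>0$ and large $\lambda>0$. In statements about $I_{|S|,\phi}$ we assume that $\phi\ge0$ and $\phi(0)>0$. We write $X\lesssim Y$ when $X\le CY$ with $C$ independent of $\epsilon$, $\lambda$ and the dyadic index $j$ used below, and $X\approx Y$ when $X\lesssim Y\lesssim X$.

Greenblatt [G1] showed that the Newton polyhedron of $S$ governs both integrals under hypotheses much weaker than those of Varchenko [V]. This paper gives a short proof of his theorem. Write $S=\sum s_\alpha x^\alpha$, $\mathbf 1=(1,\dots,1)$ and $\mathbb R_*=\mathbb R-\{0\}$.

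**Definition 1.1.** The *Newton polyhedron* $N(S)$ is the convex hull of the sets $\alpha+[0,\infty)^n$ with $s_\alpha\ne0$. Each compact face $F$, vertices included, has a *face polynomial* $S_F=\sum_{\alpha\in F}s_\alpha x^\alpha$.

**Definition 1.2.** The *Newton distance* $d>0$ is the least number with $d\mathbf 1\in N(S)$. The face having $d\mathbf 1$ in its relative interior is denoted by $C(S)$, and its dimension by $k$. This face may be unbounded.

**Theorem 1.1 (Varchenko).** If $d>1$ and no $\nabla S_F$ vanishes anywhere on $\mathbb R_*^n$, then $|J_{S,\phi}(\lambda)|\lesssim(\ln\lambda)^{n-k-1}\lambda^{-1/d}$, and neither exponent can be improved.

The main theorem of [G1] allows the face polynomials to have zeros of higher order.

**Theorem 1.2 (Greenblatt).**

**a)** One always has $I_{|S|,\phi}(\epsilon)\gtrsim|\ln\epsilon|^{n-k-1}\epsilon^{1/d}$.

**b)** Suppose all zeros of all the $S_F$ in $\mathbb R_*^n$ have order at most $d$. Then
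$$I_{|S|,\phi}(\epsilon)\lesssim|\ln\epsilon|^{n-k}\epsilon^{1/d}.$$
If moreover these orders are less than $d$ whenever $F\subset C(S)$, then
$$I_{|S|,\phi}(\epsilon)\lesssim|\ln\epsilon|^{n-k-1}\epsilon^{1/d}.$$

**c)** If the largest order of such a zero is $d'>d$, then $I_{|S|,\phi}(\epsilon)\lesssim\epsilon^{1/d'}$.

The proof in [G1] uses a hierarchy of constants from the resolution algorithm of [G2] to cut a neighborhood of the origin into regions attached to the faces. It then triangulates these regions, makes a monomial change of variables on each piece, and tracks the resulting exponents. A similar scheme treats other local fields in [G3].

The closest arguments to ours are dyadic. Gilula [Gi] and Gilula, Gressman and Xiao [GGX] work under nondegeneracy conditions of Varchenko's type. They find a dominant face on each dyadic box by an induction on dimension with recursively chosen constants, and they sum over the boxes by linear programming. Kim [Ki] allows zeros of higher order for polynomial phases, also on unbounded domains, using a simplicial decomposition of the dual cones. The bound he states for maximal order $d$ has the logarithmic power $n-k$, as in the first half of b).

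We keep the dyadic boxes of these papers, and the use of van der Corput's lemma from [G1]. What we contribute is a shorter route through the two steps where the work lay.

The first is finding the dominant face. Along a sequence of boxes, the pigeonhole principle sorts the monomials into dominant and negligible ones. The difference of two indices in the sequence is then a normal vector to the face we want (Lemma 2.1). The conclusion is a form of the familiar description of torus orbit closures by faces [F], but it takes only a few lines to prove directly.

The second is the summation. Every logarithmic power, including the borderline one in b), comes from counting linearly independent linear forms that control the summand (Lemma 4.1).

Sections 2–4 contain the entire proof of Theorem 1.2. They use only Dickson's lemma, basic facts about polyhedra, and the one-dimensional van der Corput lemma.

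The same method gives the companion results of [G1]. Two of them involve the following standard notion [AGV, Ch. 7]. If $f\not\equiv0$ is real-analytic near $z\in\mathbb R^n$ and $f(z)=0$, there are $a>0$ and $q\in\{0,\dots,n-1\}$ such that
$$|\{x\in U:|f(x)|<\epsilon\}|\approx|\ln\epsilon|^q\epsilon^a$$
for every sufficiently small neighborhood $U$ of $z$. One calls $a$ the *growth index* of $|f|$ at $z$, and $q$ its *multiplicity*. If $f(z)\neq0$, the index is $\infty$.

**Theorem 1.3.** Let $n=3$, and let $a$ be the infimum of the growth indices of the $|S_F|$ at points of $\mathbb R_*^3$. Then
$$I_{|S|,\phi}(\epsilon)\lesssim|\ln\epsilon|^2\epsilon^{\min(a,1/d)}.$$
If each of these indices exceeds $1/d$, then $I_{|S|,\phi}(\epsilon)\approx|\ln\epsilon|^{2-k}\epsilon^{1/d}$.

**Theorem 1.4.** Let $C(S)$ be compact, and let $|S_{C(S)}|$ have growth index $a$ and multiplicity $q$ at some $z\in\mathbb R_*^n$.

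**a)** If $a<1/d$, then $I_{|S|,\phi}(\epsilon)\gtrsim\epsilon^{a'}$ for some $a'<1/d$.

**b)** If $a=1/d$, then $I_{|S|,\phi}(\epsilon)\gtrsim|\ln\epsilon|^{n-k+q}\epsilon^{1/d}$.

**Theorem 1.5.**

**a)** For $\phi$ of any sign, the upper bounds of Theorems 1.2 and 1.3 hold for $|J_{S,\phi}(\lambda)|$, with $\epsilon=1/\lambda$.

**b)** Let $\phi\ge0$ and $\phi(0)>0$. Suppose that $d>1$, or that $S$ does not change sign near $0$, or that the growth index of $|S|$ at $0$ is not an odd integer. Then $|J_{S,\phi}(\lambda)|\approx I_{|S|,\phi}(1/\lambda)$, so the lower bounds carry over too.

These correspond to Theorems 1.3, 1.4 and 1.6 of [G1]. As there, Theorem 1.3 needs Karpushkin's stability theorem, and Theorems 1.3 and 1.5b) need the classical asymptotic expansions. The oscillatory upper bounds corresponding to Theorem 1.2 will be proved without either. The two-dimensional Theorem 1.5 of [G1] is deduced there in a few lines from Theorems 1.2 and 1.4, and we do not repeat it.

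## 2. Dyadic rescalings and the Newton polyhedron

Let $\mathbb N=\{0,1,2,\dots\}$. For $j\in\mathbb N^n$ put $|j|=\mathbf 1\cdot j$ and $2^{-j}y=(2^{-j_1}y_1,\dots,2^{-j_n}y_n)$. Set
$$Q=\{y:\ 1/2\le|y_i|\le2\ \text{ for all } i\}.$$
The boxes $2^{-j}Q$ cover $[-1,1]^n\cap\mathbb R_*^n$ with bounded overlap. We will rescale $S$ from each box to $Q$ and show that the resulting functions accumulate only at rescaled face polynomials.

Let $E$ be the set of minimal elements of $\{\alpha:s_\alpha\ne0\}$ in the coordinatewise order. It is finite, since by Dickson's lemma every subset of $\mathbb N^n$ has finitely many minimal elements. Assigning each term of the Taylor series to an element of $E$ below its exponent gives

$$S(x)=\sum_{v\in E}x^va_v(x),\qquad a_v\text{ analytic near }0,\quad a_v(0)=s_v. \tag{2.1}$$

Also $N(S)=\operatorname{conv}(E)+[0,\infty)^n$, so every vertex of $N(S)$ lies in $E$. For $j\in\mathbb N^n$ and $v\in E$ define
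$$h(j)=\min_{\alpha\in N(S)}\alpha\cdot j=\min_{v\in E}v\cdot j,\qquad e_v(j)=v\cdot j-h(j)\in\mathbb N.$$

If $w\in\mathbb N^n$ has positive entries, the points of $N(S)$ minimizing $\alpha\cdot w$ form a compact face $F$. A nonminimal Taylor exponent cannot lie on this face, so $S_F=\sum_{v\in E\cap F}s_vx^v$.

The rescalings of $S$ are

$$S_j(y)=2^{h(j)}S(2^{-j}y)=\sum_{v\in E}2^{-e_v(j)}\,y^v\,a_v(2^{-j}y). \tag{2.2}$$

Once $\min_i j_i$ is large enough, they are defined and uniformly bounded on $Q$.

**Lemma 2.1.** Every sequence of indices $j$ with $\min_i j_i\to\infty$ has a subsequence along which
$$S_j(y)\longrightarrow P(y)=2^{h(j^0)}S_F(2^{-j^0}y)$$
with all derivatives, uniformly on bounded sets. Here $j^0\in\mathbb N^n$, and $F$ is a compact face such that $e_v(j)$ is constant along the subsequence for each $v\in E\cap F$.

**Proof.** Pass to a subsequence along which each of the nonnegative integers $e_v(j)$ is either constant or tends to infinity. Let $A$ be the set of $v$ for which it is constant. Since $\min_v e_v(j)=0$, the set $A$ is nonempty.

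Let $j^0$ be the first term of the subsequence and $j^1$ a sufficiently late one. Then $w=j^1-j^0$ has positive entries, and
$$v\cdot w=h(j^1)-h(j^0)+\big(e_v(j^1)-e_v(j^0)\big).$$
The expression in parentheses is zero for $v\in A$ and positive for the other $v\in E$. So the compact face $F$ determined by $w$ has $E\cap F=A$. By (2.2), $S_j$ converges to $\sum_{v\in A}2^{-e_v(j^0)}s_vy^v$, which is $P$. ∎

We use van der Corput's lemma in the following form [C]. If $r\ge1$ and a smooth function $g$ satisfies $|g^{(r)}|\ge\eta>0$ on an interval, then the subset of that interval where $|g|<\delta$ has measure at most $C_r(\delta/\eta)^{1/r}$.

**Lemma 2.2.** Let $m>0$ be real and let $B\subset E$. Suppose that for each compact face $F$ disjoint from $B$, the zeros of $S_F$ in $\mathbb R_*^n$ have order at most $m$. Then there is an integer $M$ such that

$$|\{y\in Q:|S_j(y)|<\delta\}|\le M\delta^{1/m}\qquad\text{for all }\delta>0 \tag{2.3}$$

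whenever $\min_i j_i\ge M$ and $e_v(j)\ge M$ for all $v\in B$.

**Proof.** Otherwise choose a counterexample $(j,\delta)$ for each large $M$. Then $\delta\to0$, because $M\delta^{1/m}<|Q|$. Apply Lemma 2.1. The face $F$ is disjoint from $B$, since $e_v(j)\to\infty$ for $v\in B$. So the zeros of $P$ in $Q$ have order at most $m$.

Hence each point of $Q$ is the center of a closed ball on which some directional derivative $\partial_\omega^rP$, with $0\le r\le m$, does not vanish. Finitely many of the open balls cover $Q$. Far enough along the subsequence, $|\partial_\omega^rS_j|\ge\eta$ on each of them, for a fixed $\eta>0$.

A ball with $r=0$ misses $\{|S_j|<\delta\}$ once $\delta<\eta$. On a ball with $r\ge1$, apply van der Corput's lemma to the chords parallel to $\omega$ and integrate. The ball meets $\{|S_j|<\delta\}$ in measure $O(\delta^{1/r})=O(\delta^{1/m})$. Thus (2.3) holds along the subsequence with a fixed constant in place of $M$, a contradiction. ∎

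## 3. Proof of the lower bound of Theorem 1.2

From now on write $\epsilon=2^{-L}$.

Since $C(S)$ has codimension $n-k$, the facets containing it have $n-k$ linearly independent inward normals $w_1,\dots,w_{n-k}$. These can be taken with nonnegative rational entries, and then scaled to lie in $\mathbb N^n$ with a common value $|w_l|=W$. Each of these facets contains $d\mathbf 1$, so $h(w_l)=dW$.

Put $p=\lceil L/(dW)\rceil$ and consider the indices
$$j=K\mathbf 1+\sum_{l=1}^{n-k}p_lw_l,\qquad p_l\in\mathbb N,\quad \sum_l p_l=p,$$
where $K$ is a fixed positive integer. There are $\binom{p+n-k-1}{n-k-1}\gtrsim L^{n-k-1}$ of them.

Every $v\in E$ satisfies $v\cdot\mathbf 1\ge1$ and $v\cdot w_l\ge dW$, so $h(j)\ge K+L$. By (2.2), $|S|\le C2^{-K}\epsilon$ on $2^{-j}Q$, with $C$ independent of $K$. Fix $K$ so large that $|S|<\epsilon$ and $\phi>\phi(0)/2$ on all these boxes.

Each box has measure $2^{-nK-pW}|Q|\gtrsim\epsilon^{1/d}$, and the boxes have bounded overlap. This proves Theorem 1.2a). ∎

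## 4. Proofs of the upper bounds of Theorem 1.2

We first record the counting lemma. An empty maximum is read as zero.

**Lemma 4.1.** Let $t_1,\dots,t_r\in\mathbb R^n$ be linearly independent and let $c>0$. Uniformly in $b_1,\dots,b_r\in\mathbb R$ and $R\ge1$,
$$\sum_{j\in\mathbb N^n\cap[0,R]^n}2^{-c\max_l|t_l\cdot j-b_l|}\lesssim R^{n-r}.$$

**Proof.** Permute the coordinates so that the first $r$ entries of the $t_l$ form an invertible matrix, and write $j=(j',j'')$ with $j'\in\mathbb N^r$. For fixed $j''$, the maximum is at least a fixed positive multiple of the distance from $j'$ to some point of $\mathbb R^r$. So the sum over $j'$ is uniformly bounded. There are at most $(R+1)^{n-r}$ choices of $j''$. ∎

Put
$$D(j)=d|j|-h(j),\qquad u(j)=h(j)-L.$$
Then $D\ge0$, because $d\mathbf 1\in N(S)$. Let $T$ be the $k$-dimensional subspace parallel to $C(S)$. Choose a basis $t_1,\dots,t_k$ of $T$ so short that $d\mathbf 1\pm t_l\in C(S)$. Then $h(j)\le(d\mathbf 1\pm t_l)\cdot j$, that is,

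$$|t_l\cdot j|\le D(j)\qquad(1\le l\le k). \tag{4.1}$$

We will apply Lemma 2.2 at most twice. Let $M$ work for both applications, and take $\phi$ supported where all $|x_i|<2^{-M}$. Then
$$I_{|S|,\phi}(\epsilon)\lesssim\sum_{\min_i j_i\ge M}V_j,\qquad V_j=|\{x\in2^{-j}Q:|S(x)|<\epsilon\}|.$$
The condition $|S(2^{-j}y)|<\epsilon$ says that $|S_j(y)|<2^{u(j)}$. So whenever (2.3) holds for $j$,

$$V_j\lesssim2^{-|j|}\min\big(1,\,2^{u(j)/m}\big). \tag{4.2}$$

**Proof of Theorem 1.2c).** Take $m=d'$ and $B=\emptyset$. Since $h(j)\le d|j|$, (4.2) gives $V_j\lesssim\epsilon^{1/d'}2^{-(1-d/d')|j|}$. Summing the geometric series proves the claim. ∎

**Proof of Theorem 1.2b).** As $V_j\lesssim2^{-|j|}$, the indices with an entry larger than $L/d$ contribute $O(\epsilon^{1/d})$ in total. We may therefore restrict to $j\in[0,L/d]^n$. Since $d|j|=L+D+u$, estimate (4.2) can be rewritten as

$$V_j\lesssim\epsilon^{1/d}\,2^{-D/d}\,\min\big(2^{-u/d},\,2^{(1/m-1/d)u}\big). \tag{4.3}$$

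Taking $m=d$ and $B=\emptyset$, we get for all the indices under consideration

$$V_j\lesssim\epsilon^{1/d}\,2^{-D(j)/d}. \tag{4.4}$$

By (4.1) and Lemma 4.1, the sum is $O(L^{n-k}\epsilon^{1/d})$. This is the first assertion.

For the second assertion we need one more linear form. Choose $0<m<d$ at least as large as the order of every zero in $\mathbb R_*^n$ of every $S_F$ with $F\subset C(S)$. Let $B=E-C(S)$. A compact face disjoint from $B$ has all its vertices in $C(S)$, and so lies in $C(S)$. Thus Lemma 2.2 applies with this $m$ and $B$. There are two kinds of indices.

*Case 1: $e_v(j)\ge M$ for all $v\in B$.* Here (4.3) holds with $m<d$, so for some $c>0$
$$V_j\lesssim\epsilon^{1/d}2^{-c(D+|u|)},\qquad\text{while}\qquad|d\mathbf 1\cdot j-L|\le D+|u|.$$
The vector $t_{k+1}=d\mathbf 1$ is not in $T$, since otherwise $N(S)$ would contain $s\mathbf 1$ for some $s<d$. By (4.1) and Lemma 4.1, with $r=k+1$ and $b_{k+1}=L$, these indices contribute $O(L^{n-k-1}\epsilon^{1/d})$.

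*Case 2: $e_v(j)<M$ for some $v\in B$.* Fix such a $v$. Then
$$|(v-d\mathbf 1)\cdot j|=|e_v(j)-D(j)|\le M+D(j).$$
The vector $t_{k+1}=v-d\mathbf 1$ is not in $T$, since $C(S)=N(S)\cap(d\mathbf 1+T)$ and $v\notin C(S)$. By (4.4), (4.1) and Lemma 4.1, with $r=k+1$ and all $b_l=0$, these indices also contribute $O(L^{n-k-1}\epsilon^{1/d})$.

Since $B$ is finite, the proof of Theorem 1.2 is complete. ∎

## 5. Proofs of Theorems 1.3–1.5

For Theorem 1.3 we replace van der Corput's lemma by the following result, which is the form of Karpushkin's theorem [K] used in [G1].

**Theorem (Karpushkin).** Let $f(\xi,\tau)$ be real-analytic near $(\xi_0,\tau_0)\in\mathbb R^2\times\mathbb R^N$, with $f(\cdot,\tau_0)\not\equiv0$. Let $\theta>0$ be less than the growth index of $|f(\cdot,\tau_0)|$ at $\xi_0$. Then there are a neighborhood $U$ of $\xi_0$ and a constant $C$ such that $|\{\xi\in U:|f(\xi,\tau)|<\delta\}|\le C\delta^\theta$ for all $\delta>0$ and all $\tau$ near $\tau_0$.

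**Proof of Theorem 1.3.** Let $\theta_0>0$ be less than each of the growth indices in the statement. We claim that for some $\theta>\theta_0$ and some $M$, (2.3) holds with $1/m=\theta$ whenever $\min_i j_i\ge M$.

If not, choose for each large $M$ a counterexample $(j,\delta)$ with $\theta=\theta_0+1/M$. Necessarily $\delta<1$. Apply Lemma 2.1, and fix $z\in Q$. With $w$ as in the proof of that lemma,
$$P(s^{w_1}\xi_1,\,s^{w_2}\xi_2,\,s^{w_3}z_3)=s^{h(w)}P(\xi_1,\xi_2,z_3),$$
and $(s,\xi_1,\xi_2)$ are local coordinates near $z$. Hence $|P(\cdot,\cdot,z_3)|$ has the same growth index at $(z_1,z_2)$ as $|P|$ has at $z$. This index exceeds $\theta_0$.

By (2.2), $S_j$ belongs to the analytic family
$$\sum_{v\in E}c_vy^va_v(x_1y_1,x_2y_2,x_3y_3),$$
with parameters $c_v=2^{-e_v(j)}$ and $x_i=2^{-j_i}$ that converge along the subsequence. Apply Karpushkin's theorem with $\tau=(y_3,c,x)$, integrate in $y_3$, and cover $Q$ by finitely many of the resulting neighborhoods. Far along the subsequence, the left side of (2.3) is then at most $C\delta^{\theta_1}$ with fixed $C$ and $\theta_1>\theta_0$. This contradiction proves the claim.

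If all the indices exceed $1/d$, take $\theta_0=1/d$. Then (4.2) holds with some $m<d$ whenever $\min_i j_i\ge M$. The summation in Case 1 gives the upper bound, and Theorem 1.2a) gives the lower bound.

In general, take any $\theta_0<\min(a,1/d)$. Then (4.2) holds with $m=1/\theta_0>d$. The proof of Theorem 1.2c) shows that the growth index of $|S|$ at $0$ is at least $\theta_0$. That index is therefore at least $\min(a,1/d)$, and its multiplicity is at most $2$. ∎

**Proof of Theorem 1.4.** The vectors whose minimizing face is exactly $C(S)$ form a relatively open rational cone of dimension $n-k$. Choose linearly independent $w_1,\dots,w_{n-k}\in\mathbb N^n$ in this cone with $|w_l|=W$. Their entries are positive because $C(S)$ is compact.

Let $j=\sum p_lw_l$ with $p_l\in\mathbb N$ and $\sum p_l=p$. Then $h(j)=d|j|=dWp$ and $\min_i j_i\ge p$. Also $e_v(j)=0$ for $v\in E\cap C(S)$, and $e_v(j)\ge p$ for the other $v\in E$. By (2.2),
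$$|S_j-S_{C(S)}|\lesssim2^{-p}$$
on a small closed ball $U\subset\mathbb R_*^n$ centered at $z$.

Fix $\mu>0$ with $2\mu dW<1-2\mu$, and consider those $j$ for which $(1-2\mu)L\le dWp\le(1-\mu)L$. There are $\gtrsim L^{n-k}$ of them. For each, $\delta=2^{h(j)}\epsilon$ lies in $[\epsilon^{2\mu},\epsilon^\mu]$, and $2^{-p}=o(\delta)$. So $|S_j|<\delta$ at every point of $U$ where $|S_{C(S)}|<\delta/2$. The contribution of $2^{-j}U$ to $I_{|S|,\phi}(\epsilon)$ is therefore
$$\gtrsim2^{-|j|}\delta^a|\ln\delta|^q=\epsilon^{1/d}\delta^{a-1/d}|\ln\delta|^q.$$

If $a<1/d$, a single $j$ gives part a) with $a'=1/d-\mu(1/d-a)$. If $a=1/d$, summing over $j$ gives part b), since the sets $2^{-j}U$ have bounded overlap. ∎

**Proof of Theorem 1.5.** Choose a smooth $\psi$ supported in $Q$ with $\sum_{j\in\mathbb Z^n}\psi(2^jx)=1$ on $\mathbb R_*^n$. With $\epsilon=1/\lambda$,
$$J_{S,\phi}(\lambda)=\sum_j2^{-|j|}G_j(2^{u(j)}),\qquad G_j(\delta)=\int e^{iS_j(y)/\delta}\psi(y)\phi(2^{-j}y)\,dy.$$

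Lemma 2.2 remains true with $|G_j(\delta)|$ on the left of (2.3), up to a constant factor depending on $\phi$. To see this, repeat its proof with a smooth partition of unity subordinate to the balls. Euler's identity $\sum w_iy_i\partial_iP=h(w)P$, in which $h(w)>0$, shows that $\nabla P\ne0$ wherever $P\ne0$. We may therefore arrange that each ball has $r=1$ or $2\le r\le m$.

If $r=1$, repeated integration by parts gives $O(\delta^N)$ for every $N$. If $r\ge2$, we apply on each chord the oscillatory van der Corput lemma [St, Ch. VIII, §1.2]: when $|g^{(r)}|\ge\eta$ on an interval,
$$\Big|\int e^{ig/\delta}\chi\Big|\le C_r(\delta/\eta)^{1/r}\big(\|\chi\|_\infty+\|\chi'\|_1\big).$$
This gives $O(\delta^{1/m})$, as required.

Thus the terms of $J_{S,\phi}$ satisfy (4.2) and are $O(2^{-|j|})$. Section 4 used nothing else about $V_j$, so the upper bounds of Theorem 1.2 hold for $J_{S,\phi}$.

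The remaining assertions follow, as in [G1], from the classical relation between the asymptotic expansions of the two integrals [AGV, Ch. 7]. If $|S|$ has growth index $a$ and multiplicity $q$ at $0$, there are real constants $c_\pm$, depending on $\phi$, such that
$$\int_{\{0<\pm S<\epsilon\}}\phi\,dx=(c_\pm+o(1))|\ln\epsilon|^q\epsilon^a,$$
$$J_{S,\phi}(\lambda)=\Gamma(a+1)\big(c_+e^{i\pi a/2}+c_-e^{-i\pi a/2}+o(1)\big)(\ln\lambda)^q\lambda^{-a}.$$
This transfers the upper bounds of Theorem 1.3 and completes part a).

In part b), the $c_\pm$ are nonnegative and not both zero. The leading coefficient of $J_{S,\phi}$ can then vanish only if $a$ is an odd integer and $c_+=c_-$. If $S$ does not change sign, one of the $c_\pm$ is zero. If $d>1$, then $a\le1/d<1$ by Theorem 1.2a). So under each of the three hypotheses the coefficient is nonzero. ∎
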